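# Prescribing the Genera and Distances of Several Heegaard Splittings of One 3-Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given integers $d_1,\dots,d_k\ge 2$ and $g_1,\dots,g_k\ge d_1+\dots+d_k+2$, we construct a closed 3-manifold which has, for every $i$, a Heegaard splitting of genus $g_i$ and distance exactly $d_i$. Its Heegaard genus is at most $d_1+\dots+d_k$. Thus the splittings of distance at least three of a single manifold can have arbitrarily many genera, arbitrarily far apart. In particular they need not have minimal genus, which answers a question of Schleimer.

**0. Introduction.** All 3-manifolds are closed and orientable, and $S$ is a closed oriented surface of genus $g\ge2$. The vertices of the *curve complex* of $S$ are the isotopy classes of essential simple closed curves, and two are adjacent when they have disjoint representatives. If $S$ bounds a handlebody $V$, a curve bounding a disk in $V$ is a *meridian* of $V$. The *distance* of a Heegaard splitting $V\cup_SW$, introduced by Hempel [H], is the least length of a path from a meridian of $V$ to a meridian of $W$.

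A splitting of distance at least three is called *full*. A manifold with a full splitting is irreducible, atoroidal and not Seifert fibered [H], so it is hyperbolic by geometrization.

We are concerned with the genera and distances that can occur together in one manifold. There are two general restrictions.

1. (Scharlemann and Tomova [ST].) If $P$ and $Q$ are Heegaard surfaces and the distance of $P$ exceeds twice the genus of $Q$, then $Q$ is isotopic to $P$ or to a stabilization of $P$.
2. (Schleimer [S].) The full splittings of a given manifold have bounded genus.

So the genera of the full splittings of a manifold form a finite set. Schleimer asks in [S, §12] whether full splittings always have minimal genus, in which case this set would have at most one element.

For a single splitting, any genus $g\ge2$ and distance $d\ge2$ can be prescribed [IJK], [QZG]. Berge found manifolds with two genus two splittings, both of distance three (see [Sc]). Johnson [J] constructed splittings of genus $g$ and any even distance $d\ge4$ together with a second splitting of genus $g+d/2-1$. The second splitting has distance two, and he leaves open whether two distinct splittings can both have distance greater than three.

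We show in section 4 that any finite list of genera and distances occurs, provided the genera are large enough compared with the distances.

**Theorem.** *Let $k\ge2$, let $d_1,\dots,d_k\ge2$ be integers with sum $d$, and let $g_1,\dots,g_k$ be integers with $g_i>d-d_i$. There is a 3-manifold of Heegaard genus at most $d$ which has, for each $i$, a splitting of genus $g_i$ and distance at least $d_i$. This distance is exactly $d_i$ whenever $g_i\ge d+2$.*

Some inequality of this kind is needed. By (1), non-isotopic splittings with these data satisfy $g_i\ge d_j/2$ for $j\ne i$. Two special cases are worth stating.

**Corollary.** *Let $n\ge3$ and let $G$ be any set of $k\ge2$ integers greater than $(k-1)n$. There is a hyperbolic 3-manifold, of Heegaard genus at most $kn$, which has a splitting of distance at least $n$ in every genus belonging to $G$.*

**Corollary.** *Every finite set of integers $\ge2$ is the set of distances of a family of splittings, all of the same genus, of one 3-manifold.*

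The first corollary answers Schleimer's question negatively, and the answer remains negative however large a fixed lower bound on distance is imposed. We do not determine all the full splittings of our manifolds, and we leave open:

**Question.** *Is the number of genera in which a manifold has a full splitting bounded in terms of its Heegaard genus?*

In section 2 we associate a 3-manifold to a system of closed curves in the plane, in such a way that each drawing of the system as a plat gives a Heegaard splitting. Section 3 computes the distance of this splitting when one strand of the plat runs back and forth across all the others. In section 4 we exhibit a system having $k$ such drawings.

Describing a 3-manifold by a map to the plane, and altering it by twisting along the fibers, is standard in the theory of shadows (see [CT]). Large twists have been used to obtain large distance in [H], [Y], and for plats in [JM]. The use of Behrstock's inequality to order a sequence of twists follows Clay, Leininger and Mangahas [CLM]. Lemma 1.3 is a version of Whitehead's cut vertex argument [W], and its conclusion is close to the bound of Masur and Schleimer [MS] on annular projections of disk sets.

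**1. Preliminaries.** A *curve* is an isotopy class of essential simple closed curves in $S$. Two curves *cross* if they have no disjoint representatives.

We recall annular projections from [MM, §2.4]. The compactified annular cover of $S$ corresponding to a curve $x$ has a graph whose vertices are the classes, rel endpoints, of arcs joining its two boundary circles. The distance between distinct vertices is one more than their least number of interior intersections. A curve crossing $x$ projects to the set of its lifts which join the two boundary circles. For sets of curves $X,Y$, each containing a curve that crosses $x$, let $d_x(X,Y)$ be the diameter of the union of their projections.

This function satisfies the triangle inequality and is natural under homeomorphisms. It is at most $1$ on disjoint curves. If $t_x$ is the Dehn twist about $x$ and $\delta$ crosses $x$, then $d_x(\delta,t_x^e\delta)$ differs from $|e|$ by at most $2$.

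**1.1 Lemma** (Behrstock [B, Theorem 4.3]). *There is a constant $K_0=K_0(S)\ge1$ with the following property. If $\gamma$ and $x'$ cross $x$ and $d_x(\gamma,x')>K_0$, then $\gamma$ crosses $x'$ and $d_{x'}(\gamma,x)\le K_0$.*

**1.2 Lemma.** *Let $Z$ be a set of distinct, pairwise disjoint curves, let $x\in Z$, and let $\mu$ be a finite set of curves, one of which crosses $x$. There is a constant $C$ such that every product $F=\prod_{y\in Z}t_y^{e(y)}$ satisfies*
$$\big|\,d_x(\mu,F\mu)-|e(x)|\,\big|\le C .$$

*Proof.* Choose $\delta$ crossing $x$ and no other curve of $Z$. Then $F\delta=t_x^{e(x)}\delta$. Since $F$ fixes $x$, we have $d_x(F\mu,F\delta)=d_x(\mu,\delta)$. Take $C=2d_x(\mu,\delta)+2$. ∎

**1.3 Lemma.** *Let $V$ be a handlebody bounded by $S$, and let $E=\{e_1,\dots,e_g\}$ be disjoint meridians cutting $S$ into a connected planar surface. Let $\iota$ be an involution of $S$ which preserves each $e_i$ and exchanges its two sides. For each $i$ let $b_i$ be a curve meeting $\bigcup E$ in a single point, lying on $e_i$.*

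*Suppose that $z$ is an $\iota$-invariant curve which crosses every $b_i$, with $d_{b_i}(z,E)\ge3$. Then every meridian $v$ of $V$ crosses $z$, and $d_z(v,E)\le2$.*

*Proof.* Use geodesic representatives for an $\iota$-invariant hyperbolic metric. Cutting $S$ along $E$ gives a planar surface $S_0$ with boundary circles $e_i^\pm$. For a curve $\gamma$, let $\Gamma(\gamma)$ be the graph on these $2g$ circles in which two distinct circles are joined when some arc of $\gamma$ in $S_0$ joins them. We first show:

$(*)$ If $\gamma$ and some curve of $E$ cross $c$, and $d_c(\gamma,E)\ge3$, then $\Gamma(c)\subset\Gamma(\gamma)$.

In the annular cover of $c$, a lift of $\gamma$ meets a lift of some $e_i$ at least twice. So in the universal cover a lift $\tilde\gamma$ crosses a lift $\tilde e$ and a nontrivial translate $\tilde e'$ of it along the axis $\tilde c$, and $\tilde c$ crosses both of these as well. Between $\tilde e$ and $\tilde e'$, each of $\tilde\gamma$ and $\tilde c$ crosses exactly those lifts of $E$ which separate $\tilde e$ from $\tilde e'$, in the same order. This segment of $\tilde c$ covers $c$, which proves $(*)$.

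Applying $(*)$ to $c=b_i$ shows that $\Gamma(z)$ contains the edge $e_i^+e_i^-$ for every $i$. Since $z$ is a single curve meeting every $e_i$, the graph obtained from $\Gamma(z)$ by collapsing these edges is connected. Each edge of $\Gamma(z)$ between different indices is disjoint from its image under $\iota$, which joins the same two indices. Hence $\Gamma(z)$ is connected, and remains so when any one vertex is deleted.

Let $v$ be a meridian which crosses no $e_i$. Either $v\in E$, or $v$ separates the boundary circles of $S_0$ into two nonempty sets. In both cases $v$ crosses $z$, and $d_z(v,E)\le1$.

Now let $v$ cross some $e_i$. The cyclic word in $\pi_1(V)$ which records its crossings with $E$ is trivial, so it has a cancelling pair of adjacent letters. Thus $v$ contains an arc $\omega$ in $S_0$ with both ends on the same boundary circle. This arc is essential, so it separates the other circles into two nonempty sets. Some edge of $\Gamma(z)$ joins these sets, and so $z$ meets $\omega$. If $d_z(v,E)\ge3$, then by $(*)$ an arc of $v$ also joins these sets and crosses $\omega$. This is impossible, since $v$ is simple. ∎

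Our surfaces will be double covers of a sphere branched over $2g+2$ marked points, which we call *punctures*.

**1.4 Lemma.** *Suppose that simple closed curves $a,a'$ in the sphere cross at exactly two points, that each of the four complementary bigons contains a puncture, and that one of them contains exactly one. Then every component of the preimage of $a$ crosses every component of the preimage of $a'$.*

*Proof.* Each complementary region of the two preimages is a branched double cover of a bigon, so none is a bigon. The preimages are therefore in minimal position. The bigon with one puncture lifts to a square whose opposite sides are exchanged by the covering involution. Every pair of components thus meets at a corner of this square. ∎

**2. Plane curves and splittings.** Let $\Delta\subset\mathbb C$ be the closed unit disk. Write $S^3=\{(z,w):|z|^2+|w|^2=1\}$ and let $\pi:S^3\to\Delta$ be the projection to $z$. The circle $O=\pi^{-1}(\partial\Delta)$ is the *axis*. The preimage of an interior point is a circle, called a *fiber*, on which $\arg w$ is the *angle*.

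The *height* is $y=\operatorname{Im}z$. The preimage of a horizontal chord is a *level sphere*. It has a left and a right pole on $O$, and the fibers are its circles of latitude.

Let $D$ be a finite system of closed curves in general position in the interior of $\Delta$. Assign an angle continuously along each curve, so that the two branches at a crossing have different angles. This lifts $D$ to a link, and we let $L$ be the union of that link with $O$.

Mark one point in each component of $\Delta-D$ other than the outer one, and fix a positive even integer $N$. Perform $1/N$ surgery on the fiber over each mark, using the framing given by neighboring fibers. These fibers form an unlink with zero framing, so the result is again $S^3$. Let $M(D,N)$ be its double cover branched over $L$.

Moving a mark within its component does not change $M(D,N)$. Neither does an isotopy of $D$ in $\Delta$, since this lifts to a fiber-preserving isotopy of $S^3$.

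**2.1 Definition.** A *plat drawing of genus $g$* is a system isotopic to $D$, together with heights $y_-<y_+$, such that:

(i) between $y_-$ and $y_+$ it consists of $2g$ *strands*, monotone in height, and these contain all the crossings;

(ii) below $y_-$ it consists of $g$ arcs, called *caps*, each with a single minimum, and the $i$-th cap joins the $(2i-1)$-st and $2i$-th strands from the left;

(iii) the same holds above $y_+$, with maxima.

Fix such a drawing, with $g\ge2$. At a height with no crossing there are $2g-1$ *gaps* between consecutive strands, numbered from the left. A *cell* is a component of $\{y_-\le y\le y_+\}-D$ which misses $\partial\Delta$. It occupies one gap during an interval of heights. In the drawings we use, no cell reaches both $y_-$ and $y_+$.

A cell lying inside a cap is a *bottom core* or a *top core*. The inner components of $\Delta-D$ correspond to the cores and to the cells which have a crossing at both ends. We put the marks in these cells, at heights of no crossing, and call the cells *marked*.

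By following the strands, identify all level spheres between $y_-$ and $y_+$ with one sphere having $2g+2$ punctures. Let $S$ be its double branched cover, with covering involution $\iota$. The fibers over a cell $R$ give an isotopy class of curves in the sphere. Denote its preimage in $S$, which has one or two components, by $a(R)$.

The fibers over the gaps at one height cut the sphere into two twice-punctured disks and some once-punctured annuli. Their preimages therefore form a pants decomposition of $S$, except that the two components over gap $1$ are parallel, as are those over gap $2g-1$.

Below $y_-$ the link $L$ is a trivial tangle of $g+1$ arcs, so the double branched cover is a genus $g$ handlebody $V$. The $i$-th cap can be pushed up to an arc lying over gap $2i-1$ at height $y_-$. Let $e_i$ be the preimage of that arc. The meridians $E=\{e_1,\dots,e_g\}$ satisfy the hypotheses of Lemma 1.3. If $R$ is the $i$-th bottom core, then $a(R)$ has two components, and either can serve as $b_i$. In the same way we get a handlebody $W_0$ above $y_+$, with meridians $e'_1,\dots,e'_g$.

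A marked fiber lies in a level sphere, and that sphere induces its framing. The surgery therefore amounts to cutting along the sphere and regluing by the $\pm N$-th power of a Dehn twist. For a mark in $R$ this lifts to a product of twists about $a(R)$ which commutes with $\iota$. Each isotopy class in $a(R)$ has exponent $N/2$, $N$ or $2N$ in absolute value.

Let $\Phi_y$ be the product of these lifts for the marks below height $y$, written from left to right in order of increasing height. Put $\Phi=\Phi_{y_+}$. We have shown:

**2.2 Lemma.** *A plat drawing of genus $g$ gives a genus $g$ Heegaard splitting $V\cup_SW$ of $M(D,N)$, in which the meridians of $W$ are the images under $\Phi$ of the meridians of $W_0$.* ∎

**3. Distance estimates.** Keep the drawing and the marks fixed, and let $N$ vary. All constants in this section are independent of $N$, and $N$ is assumed large compared with them.

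Let $\mu$ be a finite set of curves which fills $S$ and contains the $e_i$, the $e'_i$ and the components of all the $a(R)$. For a cell $R$, the multicurve
$$x(R)=\Phi_y(a(R))$$
is the same for all heights $y$ met by $R$, because the marks at these heights have curves equal to or disjoint from $a(R)$. Let $\mu^-(R)$ and $\mu^+(R)$ be the values of $\Phi_y(\mu)$ at the bottom and at the top of $R$.

**3.1 Lemma.** *There is a constant $C$ such that, for every marked cell $R$ and every component $x$ of $x(R)$, each of $\mu^\pm(R)$ has projection to $x$ of diameter at most $C$, and*
$$d_x(\mu^-(R),\mu^+(R))\ge N/2-C .$$

*Proof.* The first claim follows from naturality. For the second, apply Lemma 1.2 and naturality at each mark whose height is met by $R$. The mark of $R$ moves the projection of $\Phi_y(\mu)$ by at least $N/2$ less a constant. Every other mark moves it a bounded amount. ∎

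**3.2 Definition.** Let $R'$ and $R$ be marked cells, with $R'$ below $R$. We call $R'$ a *parent* of $R$ if no mark has height between the top of $R'$ and the bottom of $R$, and every component of $a(R')$ crosses every component of $a(R)$. *Ancestors* and *descendants* are defined by iterating this relation.

If $R'$ is a parent of $R$, then $\mu^+(R')=\mu^-(R)$, and this set contains both $x(R')$ and $x(R)$. By Lemma 1.4, if the cells directly below and above a crossing are both marked, then the first is a parent of the second.

Put $K=K_0+C$.

**3.3 Lemma.** *Let $x$ be a component of $x(R)$, where $R$ is marked. Suppose that $\gamma=x$, or that $\gamma$ crosses $x$ and $d_x(\gamma,\mu^+(R))\le N/4$. Then for every ancestor $R'$ of $R$ and every component $x'$ of $x(R')$, the curve $\gamma$ crosses $x'$ and*
$$d_{x'}(\gamma,\mu^+(R'))\le K .$$

*Proof.* Since $K\le N/4$, it suffices by induction to treat a parent $R'$. If $\gamma=x$, then $\gamma\in\mu^+(R')$ and the claim is immediate. Otherwise, as $x'\in\mu^-(R)$, Lemma 3.1 gives
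$$d_x(\gamma,x')\ge N/4-2C>K_0 .$$
By Lemma 1.1, $\gamma$ crosses $x'$ and $d_{x'}(\gamma,x)\le K_0$. Finally $x\in\mu^+(R')$. ∎

**3.4 Lemma.** *Let $T$ be a marked cell in gap $1$ or $2g-1$, and let $z$ be the curve represented by $x(T)$. If every bottom core is an ancestor of $T$, then all meridians of $V$ cross $z$, and any two of them are within $4$ in $d_z$. If every top core is a descendant of $T$, the same holds for $W$.*

*Proof.* The curve $z$ is $\iota$-invariant. If $R$ is the $i$-th bottom core, then $x(R)=a(R)$ contains $b_i$, and $\mu^-(R)=\mu$ contains $E$. Lemma 3.3 with $\gamma=z$, together with Lemma 3.1, shows that $z$ crosses $b_i$ and
$$d_{b_i}(z,E)\ge N/2-2C-K\ge3 .$$
Now apply Lemma 1.3. For $W$, turn the drawing upside down. ∎

A *pass* is an interval of heights in which one strand crosses each of the other $m=2g-1$ strands once, and no other crossing occurs. We say that the drawing has *depth $r$* if it contains $2r-1$ consecutive passes such that:

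- all are made by the same *moving* strand, the first from right to left;
- there are no crossings between them;
- every strand has constant angle over these heights.

Number the other, *stationary*, strands $1,\dots,m$ from the left. For $0\le p\le 2r-1$, let *row $p$* be the set of cells occupying the gaps between the $p$-th pass and the next. Row $0$ is taken just below the first pass, and row $2r-1$ just above the last. Every gap has a crossing in each pass, so distinct rows have no cell in common, and all cells of rows $1,\dots,2r-2$ are marked. Place the marks of each row at a single height outside the passes.

Over these heights we may reparametrize the fibers so that the moving strand has angle $\pi$ and the stationary strands have angle $0$. The punctures then lie on a great circle in the fixed cyclic order

$$\text{left pole},\ 1,\ \dots,\ m,\ \text{right pole},\ \text{moving strand}.$$

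In an even row the moving strand is on the right, and the fibers are curves $A_1,\dots,A_m$, where $A_j$ encloses the left pole and the punctures $1,\dots,j$. In an odd row they are curves $B_0,\dots,B_{m-1}$, where $B_l$ encloses the moving strand, the left pole and the punctures $1,\dots,l$.

The curves $A_j$ and $B_l$ can be made disjoint when $j\le l$. When $j>l$ they satisfy the hypotheses of Lemma 1.4, one bigon containing only the moving strand.

For $1\le p\le2r-2$, let $T_p$ be the cell of row $p$ whose curve is $A_m$ if $p$ is even, and $B_0$ if $p$ is odd. It lies in gap $2g-1$ or gap $1$. By the last paragraph:

$(**)$ Every marked cell of row $p-1$ is a parent of $T_p$, and $T_p$ is a parent of every marked cell of row $p+1$.

**3.5 Theorem.** *If the drawing has depth $r\ge2$, then for all large $N$ the associated splitting has distance at least $r$.*

*Proof.* Start at a bottom core and go up through successive cells of its gap until row $0$ is reached. All these cells are marked, and each is a parent of the next. By $(**)$, every bottom core is an ancestor of $T_1$. Likewise every top core is a descendant of $T_{2r-2}$. So Lemma 3.4 applies to $V$ at $T_1$ and to $W$ at $T_{2r-2}$.

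Say that a curve $\gamma$ is *ahead* of a marked cell $R$ if it crosses each component $x$ of $x(R)$ and $d_x(\gamma,\mu^+(R))\le K+4$. By Lemma 3.3, it is then ahead of every ancestor of $R$. We make three observations.

*(a) Every meridian of $W$ is ahead of $T_{2r-2}$.* Let $R$ be the first top core. The meridian $\Phi(e'_1)$ crosses $x(R)$ and belongs to $\mu^+(R)$. By Lemma 3.3 it lies within $K$ of $\mu^+(T_{2r-2})$ in the projection to $x(T_{2r-2})$. Lemma 3.4 gives the claim for all other meridians.

*(b) If $p\ge3$, $\gamma$ is ahead of $T_p$, and $\gamma'$ is disjoint from $\gamma$, then $\gamma'$ is ahead of $T_{p-2}$.* By $(**)$, $\gamma$ is ahead of every cell $R$ of row $p-1$. The curves $x(R)$ of this row form a pants decomposition, so $\gamma'$ equals or crosses a component $x$ of one of them. If it crosses $x$, then $d_x(\gamma',\mu^+(R))\le K+5$. In both cases Lemma 3.3 applies, and $T_{p-2}$ is a parent of $R$.

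*(c) No meridian of $V$ is equal to or disjoint from a curve which is ahead of $T_1$.* Suppose that $v$ is such a meridian, and let $z$ be the curve of $x(T_1)$. By Lemma 3.4, $v$ and $e_1$ both cross $z$, and
$$d_z(e_1,\mu^+(T_1))\le 4+d_z(v,\mu^+(T_1))\le K+9 .$$
Lemma 3.3 now says that $e_1$ crosses the curves of every bottom core. But $e_1$ misses $b_2$.

Let $\gamma_0,\dots,\gamma_n$ be a path from a meridian of $W$ to a meridian of $V$. By (a) and (b), $\gamma_i$ is ahead of $T_{2r-2-2i}$ for all $i\le\min(n,r-2)$. Each of these vertices is therefore ahead of $T_1$. By (c), $n\ge r$. ∎

This bound is attained when there is enough room on the left of the drawing.

**3.6 Theorem.** *Suppose that the drawing has depth $r$, and that:*

*(i) there are at least $2r+3$ stationary strands, and the first $2r+3$ have no crossings outside the passes;*

*(ii) these $2r+3$ strands, and the caps joining them to one another, all have the same constant angle;*

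*(iii) the moving strand has no crossings above the passes.*

*Then the associated splitting has distance at most $r$.*

*Proof.* For $1\le j\le2r+2$, join the stationary strands $j$ and $j+1$, in each level sphere, by the arc of their common angle. These arcs miss the moving strand, so their preimages give a single curve $c_j$ in $S$. The curves $c_j$ and $c_l$ are disjoint when $|j-l|\ge2$.

The first bottom cap joins the stationary strands $1$ and $2$, so $c_1$ is a meridian of $V$. At the top the moving strand is leftmost, so one of the top caps joins the stationary strands $2r+2$ and $2r+3$. Hence $c_{2r+2}$ is a meridian of $W_0$.

Write
$$\Phi=\Psi_-F_0F_1\cdots F_{2r-1}\Psi_+ ,$$
where $F_p$ comes from the marks in row $p$, and $\Psi_\pm$ come from the remaining marks. By (i) and (iii), the remaining marks lie to the right of strand $2r+3$. So $\Psi_\pm$ fix every $c_j$. Among the twists in the rows, only those coming from $A_j$ and $B_j$ can move $c_j$.

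For $0\le i<r$, the twists in $F_{2i}$ coming from $A_j$ with $j\le2i+1$ commute with the twists in $F_{2i+1}$ coming from $B_l$ with $l>2i+1$. Therefore
$$F_{2i}F_{2i+1}=U_iU'_i ,$$
where $U_i$ involves only the $A_j$ and $B_j$ with $j>2i+1$, and $U'_i$ only those with $j\le2i+1$. Put
$$H_0=\Psi_-U_0,\qquad H_i=U'_{i-1}U_i\quad(0<i<r),\qquad H_r=U'_{r-1}\Psi_+ .$$
Put $j_i=2i+1$ for $i<r$, and $j_r=2r+2$. Then $\Phi=H_0H_1\cdots H_r$, and $H_i$ fixes $c_{j_i}$.

Let $\gamma_i=H_0\cdots H_i(c_{j_i})$. The curves $\gamma_i$ and $\gamma_{i+1}$ are the images under $H_0\cdots H_i$ of the disjoint curves $c_{j_i}$ and $c_{j_{i+1}}$. So $\gamma_0,\dots,\gamma_r$ is a path from the meridian $c_1$ of $V$ to the meridian $\Phi(c_{2r+2})$ of $W$. ∎

**4. Prescribed genera and distances.** For $r\ge2$ and $s\ge1$ we describe a closed curve $G(r,s)=\alpha\cup\beta$ in a long, thin, horizontal rectangle.

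- The arc $\alpha$ is monotone from left to right. It starts at the upper left corner and sweeps down and up across the rectangle $2s-1$ times, all close to the left end, finishing at the bottom. It then runs to the right end, rising very slightly. Call this last part its *tail*.
- The arc $\beta$ is monotone from bottom to top. It starts at the end of the tail and sweeps left and right along the rectangle $2r-1$ times, finishing at the upper left corner.
- Each sweep of $\alpha$ crosses each sweep of $\beta$ once, and there are no other crossings.

Call the part of the rectangle containing the sweeps of $\alpha$ the *head*. Outside the head, $G(r,s)$ is a *band* of $2r$ parallel strands, joined in pairs at the right end.

The curve can be read as a plat in two ways. *Lengthwise*, with the horizontal coordinate as height, it has $r$ caps at each end, whatever the value of $s$. These are the turns of $\beta$ and the two points of $\alpha\cap\beta$. *Crosswise*, with the vertical coordinate as height, it has $s$ caps at each end. In this reading the tail and $\beta$ form a single strand, and the sweeps of $\beta$ are $2r-1$ passes, the first from right to left. In both readings the caps join consecutive strands as in Definition 2.1.

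**4.1 Theorem.** *Let $k\ge2$, let $d_1,\dots,d_k\ge2$ have sum $d$, and let $g_i>d-d_i$. There is a system $D$ such that, for all large even $N$, the manifold $M(D,N)$ has a splitting of genus $d$ and, for each $i$, a splitting of genus $g_i$ and distance at least $d_i$. The distance equals $d_i$ if $g_i\ge d+2$.*

*Proof.* Put $s_i=g_i-(d-d_i)\ge1$ and $G_i=G(d_i,s_i)=\alpha_i\cup\beta_i$. Choose $k$ lines in the plane, no two parallel and no three concurrent, and a large disk $B$ containing their intersection points. Lay $G_i$ along the $i$-th line, with its head and its other end outside $B$, on opposite sides. Take the rectangles so thin that any two cross once, band over band, and no three overlap.

Let $D=\bigcup G_i$, scaled to lie in $\Delta$. Give the $2k$ arcs $\alpha_i,\beta_i$ distinct constant angles, interpolating near the points of $\alpha_i\cap\beta_i$.

Fix $i$. Rotate $D$ so that the $i$-th rectangle is horizontal, with its head on the left. Every other rectangle leaves $B$ once below it and once above it. Outside $B$, bend these rectangles to be vertical, so that height increases lengthwise along each of them. They then lie to the right of the head of $G_i$ and to the left of its other end. Now pull all the minima down below every crossing, and all the maxima up above every crossing. Nothing obstructs this, since the ends of the vertical rectangles and the head of $G_i$ occupy disjoint vertical strips.

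The result is a plat drawing of $D$ in which $G_i$ is read crosswise and every other $G_j$ is read lengthwise. Its genus is
$$s_i+\sum_{j\ne i}d_j=g_i .$$

No crossing between two other bands occurs at the heights of the $i$-th band. Each sweep of $\beta_i$ crosses once each of the $2s_i-1$ sweeps of $\alpha_i$, and once each strand of every other band. The tail of $\alpha_i$ crosses the other bands below the first sweep of $\beta_i$. So the drawing has depth $d_i$. By Lemma 2.2 and Theorem 3.5 it gives a splitting of genus $g_i$ and distance at least $d_i$, once $N$ is large.

The first $2s_i-1$ stationary strands are the sweeps of $\alpha_i$. They and the caps between them have a common angle, and they have no crossings outside the passes. The moving strand has none above the passes. If $g_i\ge d+2$, then $2s_i-1\ge2d_i+3$, and Theorem 3.6 shows that the distance is exactly $d_i$.

The manifold $M(D,N)$ does not depend on the drawing or on the positions of the marks. There are only $k$ drawings to consider, so every sufficiently large even $N$ serves for all of them.

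Finally, rotate $D$ so that none of the $k$ lines is horizontal, and bend all the rectangles to be vertical outside $B$. This gives a plat drawing in which every $G_i$ is read lengthwise. Its genus is $d$. ∎

This is the theorem of the introduction. The first corollary is the case $d_1=\dots=d_k=n$. For the second, take the $d_i$ to be the given integers, repeating one if there is only one, and put every $g_i=d+2$.

**4.2 Comments.**

1. Whenever the theorem determines a distance exactly, the splitting has genus at least $d+2$, so it is not of minimal genus. For example, there is a hyperbolic manifold of Heegaard genus at most $12$ with splittings of genus $14$, $100$ and $10^6$ whose distances are $3$, $4$ and $5$.

2. Each splitting is the double branched cover of a bridge sphere of the same link in $S^3$. A path between the disk sets of a bridge sphere lifts to a path of at most the same length between meridians. So under the hypotheses of Theorem 4.1 there is a link which has, for each $i$, a $(g_i+1)$-bridge sphere of distance at least $d_i$.

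**References**

[B] J. Behrstock, *Asymptotic geometry of the mapping class group and Teichmüller space*, Geom. Topol. 10 (2006).

[CLM] M. Clay, C. Leininger and J. Mangahas, *The geometry of right-angled Artin subgroups of mapping class groups*, Groups Geom. Dyn. 6 (2012).

[CT] F. Costantino and D. Thurston, *3-manifolds efficiently bound 4-manifolds*, J. Topol. 1 (2008).

[H] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).

[IJK] A. Ido, Y. Jang and T. Kobayashi, *Heegaard splittings of distance exactly n*, Algebr. Geom. Topol. 14 (2014).

[J] J. Johnson, *Non-uniqueness of high distance Heegaard splittings*, arXiv:1308.4599.

[JM] J. Johnson and Y. Moriah, *Bridge distance and plat projections*, Algebr. Geom. Topol. 16 (2016).

[MM] H. Masur and Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).

[MS] H. Masur and S. Schleimer, *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013).

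[QZG] R. Qiu, Y. Zou and Q. Guo, *The Heegaard distances cover all nonnegative integers*, Pacific J. Math. 275 (2015).

[S] S. Schleimer, *The disjoint curve property*, Geom. Topol. 8 (2004).

[Sc] M. Scharlemann, *Berge's distance 3 pairs of genus 2 Heegaard splittings*, arXiv:1002.4887.

[ST] M. Scharlemann and M. Tomova, *Alternate Heegaard genus bounds distance*, Geom. Topol. 10 (2006).

[W] J. H. C. Whitehead, *On certain sets of elements in a free group*, Proc. London Math. Soc. 41 (1936).

[Y] M. Yoshizawa, *High distance Heegaard splittings via Dehn twists*, arXiv:1212.1199.
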